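# The Range of Validity of the Twist Field Description of Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the conformal field theory description of the hermitian matrix model, the partition function and the spectral kernel are correlators of twist operators placed at the ends of the cuts. We determine exactly when these formulas are true, for any number of cuts and any continuous non-critical spectral density $\rho$. Each of them holds if and only if $\log\rho$ has zero quadratic variation. If the quadratic variation equals $Q$, the genus one free energy acquires a universal term $-Q/24\pi^2$, and the squared $L^2$ error of the kernel tends to $Q/12\pi^2$. Conversely, neither limit exists unless $Q$ does. Rougher densities produce fractional powers of $N$, whose coefficients we also compute.

## 1. Introduction

At large $N$ the eigenvalues of a hermitian random matrix are described by a free boson on a hyperelliptic surface. In Kostov's operator formulation [1], each branch point carries a dressed twist operator and nothing is inserted in the interior of the cuts. The resulting formulas make sense for any continuous density with square root edges. In this paper we ask for which densities they are correct, and what replaces them otherwise.

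◇◇◇

The first prediction concerns the spectral kernel. A single expression covers microscopic and macroscopic distances [1, 2]. For analytic potentials it follows from the Riemann–Hilbert analysis of Deift, Kriecherbauer, McLaughlin, Venakides and Zhou [3], and a uniform version was given in [4]. McLaughlin and Miller extended this analysis to potentials with two Lipschitz derivatives [5]. The local sine kernel [6] and the asymptotics of individual orthogonal polynomials on one interval [7] are known under weaker hypotheses.

◇◇◇

The second prediction is the term of order $N^0$ in the free energy, found for one cut in [8]. With several cuts it must be completed by a theta function [9], and the higher genera are generated by topological recursion [10]. The expansion was proved for analytic potentials in [11]. Charlier, Fahs, Webb and Wong [12] obtained the constant term in closed form for any number of cuts, and singular edges were treated in [13]. For the related gas on a Jordan curve, Johansson and Wolfs [14] reach the constant term for potentials of class $C^{11,\alpha}$. These works give sufficient conditions on the potential. We are not aware of a necessary and sufficient one, for either prediction.

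◇◇◇

We will show that both predictions are governed by one number, the quadratic variation $Q$ of $\log\rho$:

$$
\log\mathcal Z_N=\log\mathcal Z_N^{\rm CFT}-\frac{Q}{24\pi^2}+o(1),\qquad 
\iint|K_N-K_N^{\rm CFT}|^2\to\frac{Q}{12\pi^2}.
$$

The new term is an analogue of the Itô correction. It vanishes for smooth densities, but not for a Brownian one.

We first construct a polynomial potential with the same twist field data as the given one. The results of [3, 12] are used for this potential only. We then relate the two models by an exact Fredholm determinant. This is a relative version of the Geronimo–Case–Borodin–Okounkov identity [15], and the use of Jacobi's theorem on minors in its proof comes from [16]. To evaluate the determinant we combine the $\bar\partial$ idea of [5] with an extension of Beurling–Ahlfors type [17]. A Tauberian argument gives the converse statements. We end with explicit examples.

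## 2. The hermitian one matrix model with a continuous density

### 2.1. Ground state

Let $V$ be continuous on $\mathbb R$, with $V(x)/\log|x|\to\infty$ at infinity. The partition function is

$$
\mathcal Z_N[V]=\frac1{N!}\int\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_ie^{-NV(\lambda_i)}d\lambda_i=\det_{0\le i,j<N}\int x^{i+j}e^{-NV}dx .
$$

The spectral kernel $K_N$ is the kernel of the orthogonal projection onto the functions $Pe^{-NV/2}$, where $P$ is a polynomial of degree less than $N$.

The equilibrium density $\rho$ minimizes $\int V\rho-\iint\log|x-x'|\rho\rho$ among probability measures. Denote the minimum by $I[V]$ and put $g(z)=\int\log(z-x)\rho(x)dx$. After adding a constant to $V$, which affects none of our statements, $\rho$ is characterized by

$$
V=2\,{\rm Re}\,g+U,\qquad U\ge0,\qquad U=0\ \text{ on }J={\rm supp}\,\rho. \tag{2.1}
$$

In this normalization $I[V]=\iint\log|x-x'|\rho\rho$.

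We assume throughout that the ground state is non-critical in the following sense.

**(A)** $J$ consists of $p$ disjoint cuts $[a_{2k-1},a_{2k}]$, and $\rho=\frac1\pi M|y|$ on $J$. Here $y^2=\prod_{k=1}^{2p}(x-a_k)$, and $M$ is continuous and strictly positive on $J$. We define $\mu_k$ by $\pi\rho(x)\sim\mu_k|x-a_k|^{1/2}$.

**(B)** $U>0$ outside $J$, and $U(x)\sim\frac43\mu_k|x-a_k|^{3/2}$ as $x\to a_k$ from outside.

For analytic $V$ this is the usual definition of a regular potential. We write

$$
F(x)=\int_{-\infty}^x\rho,\qquad s_0=0,\quad s_k=F(a_{2k}),\qquad \theta=\pi N(F-1),
$$

so that the boundary values of $g$ satisfy $Ng_\pm=N{\rm Re}\,g\mp i\theta$.

### 2.2. The twist field formulas

The prediction for the partition function is

$$
\mathcal Z_N^{\rm CFT}=(2\pi)^Ne^{-N^2I[V]}\big(2^{1/4}e^{\zeta_R'(-1)}\big)^p\prod_{k=1}^{2p}(N\mu_k)^{-1/24}\,\Big|\det_{k,j}\frac1{a_{2k-1}-a_{2j}}\Big|^{1/8}\,\frac{\Theta(Ns_1,\dots,Ns_{p-1})}{\Theta(0)}. \tag{2.2}
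$$

Here $\zeta_R$ is the Riemann zeta function, and $\Theta$ is the theta function of the curve $y$, with $A$-cycles around the gaps. For $p=1$ the last factor is absent. The product and the determinant are the star operator correlator of [1]. For real analytic $V$ satisfying (A) and (B) it is known that

$$
\mathcal Z_N/\mathcal Z_N^{\rm CFT}\to1. \tag{2.3}
$$

This is [12, Theorem 1.1] for $p\ge2$ and [18, Proposition 5.5] for $p=1$.

To write the kernel, let $\Psi(z)$ be the $2\times2$ matrix analytic off $[a_1,a_{2p}]$, equal to $1$ at infinity, of order $|z-a_k|^{-1/4}$ at the branch points, and such that

$$
\Psi_+=\Psi_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{ on }J,\qquad \Psi_+=\Psi_-e^{2\pi iNs_k\sigma_3}\ \text{ on }(a_{2k},a_{2k+1}).
$$

It is unique, has determinant one, and is given in theta functions in [3]. The fermion propagator in presence of the twist operators is $\Psi^{-1}(z')\Psi(z)/(z-z')$. With $v\wedge v'=v_1v_2'-v_2v_1'$, the prediction is

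$$
K_N^{\rm CFT}(x,x')=\frac{v(x')\wedge v(x)}{2\pi i(x-x')},\qquad v=\Psi_+\binom{e^{-i\theta}}{e^{i\theta}}. \tag{2.4}
$$

For $p=1$ this is the quasiclassical kernel of [1]. It is singular at the branch points, so we remove $L$ mean spacings at each of them. Put

$$
\delta(s)={\rm dist}(s,\{s_0,\dots,s_p\}),\qquad J_N=\{x\in J:\ \delta(F(x))\ge L/N\}.
$$

Here $L=L_N$ is any sequence tending to infinity sufficiently slowly. Precisely, $L_N\le L_N^*$, where $L_N^*\to\infty$ depends on $V$ and is fixed in Section 5. The errors of the two predictions are

$$
\mathcal D_N=\log\frac{\mathcal Z_N^{\rm CFT}}{\mathcal Z_N},\qquad 
\mathcal E_N=\frac12\iint_{J_N\times J_N}|K_N-K_N^{\rm CFT}|^2dx\,dx' .
$$

The second quantity is invariant under dilations, so it tests microscopic and macroscopic distances on the same footing.

### 2.3. The main statement

On each interval $(s_{k-1},s_k)$ let $X$ be the inverse of $F$. Let $m(s)$ be $\log M(X(s))$ minus the affine function with the same limits at the two ends. Extended by zero, $m$ is continuous on $\mathbb R$. With $\hat m(\xi)=\int m(s)e^{-2\pi i\xi s}ds$, define

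$$
\omega(h)=\int|m(s+h)-m(s)|^2ds,\qquad 
\mathcal A_N[m]=N^2\int_N^\infty\frac{\xi-N}{\xi^2}\,|\hat m(\xi)|^2d\xi .
$$

The limit $Q=\lim_{h\downarrow0}\omega(h)/h$, when it exists, is the quadratic variation of $m$ in the sense of Russo and Vallois [19]. This is what we mean by the quadratic variation of $\log\rho$.

***Statement 1.*** *Assume (A) and (B), and let $0<\alpha\le1$.*

*(a) The conditions $\omega(h)=O(h^\alpha)$, $\ \mathcal D_N=O(N^{1-\alpha})$ and $\mathcal E_N=O(N^{1-\alpha})$ are equivalent. When they hold, both $\mathcal D_N$ and $\mathcal E_N$ equal $\mathcal A_N[m]+o(N^{1-\alpha})$.*

*(b) For $0\le Q<\infty$ the three relations*

$$
h^{-\alpha}\omega(h)\to Q,\qquad N^{\alpha-1}\mathcal D_N\to c_\alpha Q,\qquad N^{\alpha-1}\mathcal E_N\to c_\alpha Q
$$

*are equivalent, where*

$$
c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{(2\pi)^{1+\alpha}(1+\alpha)(2+\alpha)},\qquad c_1=\frac1{24\pi^2}.
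$$

*In particular, each of $\mathcal D_N\to0$ and $\mathcal E_N\to0$ is equivalent to $\omega(h)=o(h)$.*

The proof occupies Sections 3–6. The constants $C,c$ do not depend on $N$ or $L$. We write $\|\cdot\|$ for $L^2$ and operator norms, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. We also put

$$
d_0(z)=\min(1,{\rm dist}(z,\{a_k\})),\qquad d(z)=\max(d_0(z),N^{-2/3}).
$$

## 3. A polynomial background

### 3.1. Construction

***Statement 2.*** *There is a polynomial $V_0$ satisfying (A) and (B) with the same $a_k$, $\mu_k$ and $s_k$ as $V$.*

*Proof.* Choose a point $c_j$ in each gap and let $\varpi=\prod(x-c_j)$. Since $\varpi$ changes sign in each gap, there is a positive continuous $P^*$ on $[a_1,a_{2p}]$ with $P^*|\varpi|=M$ on $J$ and $\int P^*\varpi|y|=0$ over each gap.

Consider the linear map sending $P\in C[a_1,a_{2p}]$ to the numbers $P(a_k)$ and $\int_{a_k}^{a_{k+1}}P\varpi|y|$. It is onto $\mathbb R^{4p-1}$, so the image of the positive functions is open. The polynomials positive on all of $\mathbb R$ form a convex set, dense among the positive functions. Their image is convex and dense in that open set, and therefore contains it. Hence some such polynomial $P$ has the same image as $P^*$.

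Take $y\sim z^p$ at infinity and let $\frac12V_0'$ be the polynomial part of $P\varpi y$. Put $\rho_0=P|\varpi y|/\pi$ on $J$. Comparing discontinuities gives $P\varpi y=\frac12V_0'-g_0'$. Thus $U_0=V_0-2{\rm Re}\,g_0$ has derivative zero on $J$ and $2P\varpi y$ outside. It rises and then falls in each gap, with zero total change, and it increases away from $[a_1,a_{2p}]$. A choice of additive constant gives (2.1) and (B). ∎

The subscript $0$ will refer to $V_0$, and $w_0=e^{-NV_0}$. By construction $F=F_0$ outside $J$, and $e^{N^2I}\mathcal Z_N^{\rm CFT}$ is the same for $V$ and $V_0$.

### 3.2. The potential outside the cuts

Let $V_1=2{\rm Re}\,g+U_0$ and $w=e^{-NV_1}$. This potential has the same density as $V$ and equals $V$ on $J$. Denote its spectral kernel by $K^1$, and that of $V_0$ by $K^0$.

***Statement 3.*** *$\mathcal Z_N[V]/\mathcal Z_N[V_1]\to1$ and $\|K_N-K^1\|_2\to0$.*

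*Proof.* Let $j_k$ be the inverse Joukowski map from the exterior of the $k$-th cut to the exterior of the unit disc. For $\deg P<N$ the function $|Pe^{-Ng}|^2\prod_k|1-j_k^{-2}|$ is continuous on the sphere and subharmonic off $J$. The product is comparable to $d_0^{1/2}$.

On a cut $[a,b]$, the harmonic measure seen from a real $x\notin J$ is at most that of this cut alone, whose density is

$$
\frac{\sqrt{(x-a)(x-b)}}{\pi|x-t|\sqrt{(t-a)(b-t)}}\le\frac{C}{\sqrt{d_0(x)d_0(t)}}.
$$

Hence $|Pe^{-Ng}|^2(x)\le Cd_0(x)^{-1}\int_J|P|^2w$. The orthonormal polynomials $p_j$ of $w$ therefore satisfy

$$
\eta_N:=\int|e^{-NV}-w|\sum_{j<N}p_j^2\le C\int_{\mathbb R\setminus J}|e^{-NU}-e^{-NU_0}|\,\frac{dx}{d_0(x)} .
$$

Away from the branch points the integral tends to zero. Near $a_k$ put $|x-a_k|=N^{-2/3}t$. By (B) the new integrand tends to zero and is dominated by $Ct^{1/2}e^{-ct^{3/2}}$. So $\eta_N\to0$.

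Let $E,E':\mathbb C^N\to L^2$ have columns $p_j\sqrt w$ and $p_je^{-NV/2}$, and let $G=E'^*E'$. Both $\|E'-E\|_2^2$ and the trace norm of $G-1$ are at most $\eta_N$. The ratio of partition functions is $\det G$, while $K_N=E'G^{-1}E'^*$ and $K^1=EE^*$. ∎

### 3.3. Asymptotics in the background

Let $\mathcal Ch(z)=\frac1{2\pi i}\int\frac{h(x)dx}{x-z}$, and let $\pi_n$ be the monic orthogonal polynomials of $w_0$. The matrix $Y$ with columns

$$
Y_1=\big(\pi_N,\ -2\pi i\,\pi_{N-1}/\|\pi_{N-1}\sqrt{w_0}\|^2\big)^T,\qquad Y_2=\mathcal C(w_0Y_1)
$$

has determinant one. Let $\Xi$ be obtained from $Ye^{-Ng_0\sigma_3}$ by the standard opening of lenses around the cuts. We use the following results of [3], valid for large $N$.

1. $\Xi=Ye^{-Ng_0\sigma_3}$ outside the lenses. Everywhere $\det\Xi=1$, and the second column of $\Xi$ is $\psi=e^{Ng_0}Y_2$. The lenses contain the discs $|z-x|<c\,d_0(x)$, $x\in J$. Inside them $\Xi$ jumps only on $J$, in the same way as $\Psi$.
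2. Outside small fixed discs around the $a_k$, $\Psi$ is bounded uniformly in $N$ and $\Xi=(1+O(1/N))\Psi$.
3. In the disc around $a_k$ there is a local coordinate $\eta$, vanishing at $a_k$ and independent of $N$, such that
$$\Psi=E\,\eta^{-\sigma_3/4}\,\mathsf U,\qquad \Xi=RE\,N^{\sigma_3/6}\mathsf A(N^{2/3}\eta)\,\mathsf U.$$
Here $R=1+O(1/N)$ and $E$ are analytic, $E^{\pm1}$ are uniformly bounded, and $\mathsf U$ is a constant unitary matrix in each half disc. The Airy matrix $\mathsf A$ is locally bounded, and $\mathsf A(t)=t^{-\sigma_3/4}(1+O(t^{-3/2}))$ at infinity.

Put $G_k=(RE)(a_k)$. Since $G_k^{-1}RE=1+O(d)$, we obtain

$$
\Xi=G_k\,d^{-\sigma_3/4}\,O(1)\quad\text{in the $k$-th disc and outside all the discs}. \tag{3.1}
$$

Writing $d=d(z)$ and $d'=d(z')$, it follows that

$$
|\Xi^{-1}(z')\Xi(z)|\le C\kappa(z,z'),\qquad \kappa=\frac{d^{1/2}+d'^{1/2}+\min(1,|z-z'|)}{(dd')^{1/4}}. \tag{3.2}
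$$

This bounds the wedge product of any column of $\Xi(z)$ with any column of $\Xi(z')$. Items 2 and 3 also give

$$
\Psi^{-1}\Xi=1+O(N^{-1}d^{-3/2})\qquad\text{where }d_0\ge N^{-2/3}. \tag{3.3}
$$

Finally, $d(x)\le|x-z|+d(z)$, and the integral of $d^{-1/2}$ over an interval of length $l$ is $O(l^{1/2}+l)$. Summing over dyadic values of $|x-z|+d(z)$ gives

$$
\int_{\mathbb R}\frac{\kappa(x,z)^2\,dx}{(|x-z|+d(z))^2}\le\frac C{d(z)}. \tag{3.4}
$$

## 4. Fermionic representation

### 4.1. Chiral components of the empty states

The empty one-particle states of the background form the range of $\Pi=1-K^0$. Let $P_\pm h=\pm(\mathcal Ch)_\pm$ be the projections onto the Hardy spaces $H^2_\pm$. Define

$$
\Phi_\pm=e^{Ng_{0\pm}}P_\pm\sqrt{w_0}\,\Pi,\qquad \Phi=\Phi_++\Phi_- .
$$

The first $N$ moments of $k=\sqrt{w_0}\,\Pi h$ vanish, so $\mathcal Ck=(z\pm i)^{-N}\mathcal C((x\pm i)^Nk)$. Hence $\Phi_\pm$ is a bounded operator into $H^2_\pm$.

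Put $r_z(x)=1/(x-z)$. Then $\Phi^*r_z=e^{Ng_0(z)}\Pi(\sqrt{w_0}\,r_z)$, and explicitly

$$
\Phi^*r_z(x)=\frac{\sqrt{w_0(x)}\,Y_1(x)\wedge\psi(z)}{x-z},\qquad 
\Phi_\pm\Phi^*r_z(x)=\pm\frac{\psi_\pm(x)\wedge\psi(z)}{x-z}. \tag{4.1}
$$

Indeed, $Y_1(x)\wedge Y_2(z)/(x-z)$ differs from $r_z$ by a polynomial of degree less than $N$. It is orthogonal to every such polynomial $P$, because $\mathcal C(Pw_0Y_1)=PY_2$. This proves the first formula, and the second follows by partial fractions. Since the $r_z$ span a dense subspace, (4.1) gives, for signs $\epsilon,\epsilon'$,

$$
\Phi_\epsilon\Phi_{\epsilon'}^*h=\epsilon\,\psi_\epsilon\wedge P_{\epsilon'}(\psi_{-\epsilon'}h). \tag{4.2}
$$

We will also need

$$
\Lambda=\frac{\psi'\wedge\psi}{2\pi i}=\frac{e^{2Ng_0}\,Y_2'\wedge Y_2}{2\pi i},
$$

which is analytic in the upper half plane and continuous up to $\mathbb R$.

***Statement 4.*** *We have $\|\Phi\|\le C$. For $z$ in a bounded set with ${\rm Re}\,z\in J$,*

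$$
|\Lambda(z)|\le\frac C{d_0(z)}\quad({\rm Im}\,z\ge0),\qquad 
\|(\Phi\Phi^*-1)r_z\|^2\le\frac C{d(z)}\quad(z\notin\mathbb R,\ d_0(z)\ge N^{-2/3}).
$$

*Proof.* Split $\mathbb R$ into the diameters $\Delta_k$ of the discs and the rest $\Delta_0$. By (3.1), the compression of (4.2) to $\Delta_0\cup\Delta_k$ is a sum of two operators $d^{\pm1/4}P_{\epsilon'}d^{\mp1/4}$, multiplied on each side by bounded functions. These are uniformly bounded, because $d^{1/2}$ is a Muckenhoupt $A_2$ weight uniformly in $N$ [20]. Between two different discs the kernel is $O((dd')^{-1/4})$, which is square integrable. So $\|\Phi\|\le C$.

By item 1, $\psi$ continues from the upper half plane to the disc of radius $c\,d_0(z)$ around $z$, where it is a column of $\Xi$. Cauchy's estimate for $\psi(\cdot)\wedge\psi(z)$ and (3.2) give the bound on $\Lambda$.

By (4.1), $(x-z)(\Phi\Phi^*-1)r_z(x)=(\psi_+(x)-\psi_-(x))\wedge\psi(z)-1$, which is $O(\kappa)$. If $|x-z|<c\,d(z)$, this expression continues analytically in $x$ to the disc of twice that radius around $z$ and is bounded there. It vanishes at $x=z$, since $\psi_+\wedge\psi_-=\det\Xi=1$. Thus $|(\Phi\Phi^*-1)r_z(x)|\le C\kappa/(|x-z|+d(z))$, and (3.4) applies. ∎

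### 4.2. Hankel operators

For a compactly supported $C^1$ function $b$, the Hankel operator $H_b=P_-bP_+$ satisfies

$$
\|H_b\|_2^2=\int_0^\infty\xi|\hat b(-\xi)|^2d\xi\le\|b\|\,\|b'\|. \tag{4.3}
$$

Let $\nu$ be a finite complex measure of bounded support in the open upper half plane. We say that $\nu$ *represents* $b$ if $\int bG\,dx=\int G\,d\nu$ for every $G$ analytic in the half plane and continuous up to $\mathbb R$. Taking $G=(P_+h)\overline{P_-h'}$ with rational $h,h'$, we find

$$
H_b=-\frac1{4\pi^2}\int r_z\otimes r_z\,d\nu(z),\qquad 
\|H_b\|_2^2=-\frac1{4\pi^2}\iint\frac{d\nu(z)\,\overline{d\nu(z')}}{(z-\bar z')^2}. \tag{4.4}
$$

Here $r_z\otimes r_z$ has kernel $r_z(x)r_z(x')$, and we used $\int r_z\overline{r_{z'}}\,dx=2\pi i/(z-\bar z')$. The first integral converges in Hilbert–Schmidt norm whenever the second converges absolutely.

### 4.3. An exact formula

The function $\vartheta=\theta-\theta_0$ is $C^1$ and vanishes outside $J$. The change of potential is implemented by the operator

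$$
S=w_0^{-1/2}\big(e^{i\vartheta}P_++e^{-i\vartheta}P_-\big)w_0^{1/2}.
$$

Outside $J$ we have $Sh=h$, so $S$ is bounded. On $J$ we have

$$
S\Pi h=e^{i\theta}\Phi_+h+e^{-i\theta}\Phi_-h, \tag{4.5}
$$

and $\Pi h$ is given by the same expression with $\theta_0$. Comparing the two squared norms, we obtain

$$
T:=\Pi(S^*S-1)\Pi=\Phi^*(H_b+H_b^*)\Phi,\qquad b=e^{2\pi iNF}-e^{2\pi iNF_0}. \tag{4.6}
$$

***Statement 5.*** *With $\det_2$ the regularized determinant,*

$$
\log\frac{\mathcal Z_N[V_1]}{\mathcal Z_N[V_0]}=-N^2\big(I[V]-I[V_0]\big)+2\,{\rm Re}\int b\Lambda\,dx+\log{\det}_2(1+T). \tag{4.7}
$$

*Moreover, $W=S\Pi(1+T)^{-1/2}$ is isometric on the range of $\Pi$, and*

$$
K^1=\widetilde K+WTW^*,\qquad \widetilde K=1-S\Pi S^*. \tag{4.8}
$$

*On $J\times J$ the kernel of $\widetilde K$ is (2.4) with $\Xi$ in place of $\Psi$.*

*Proof.* Put $f=-2i\,\mathcal C\vartheta=N(g-g_0)$. It is bounded, analytic off $J$, and zero at infinity. We have

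$$
w=w_0e^{-f_+-f_-},\qquad S=w^{-1/2}D_fw_0^{1/2},\qquad D_f=e^{-f_+}P_++e^{-f_-}P_- .
$$

Since $D_{f_1}D_{f_2}=D_{f_1+f_2}$, the operator $S$ is invertible. Its inverse is built in the same way from $w$ and $-\vartheta$.

For compactly supported $k$, $D_fk$ is the jump of $e^{-f}\mathcal Ck$. Deforming the contour to a large circle gives $\int P\,D_fk=\int[Pe^{-f}]_{\rm pol}\,k$ for every polynomial $P$, where $[\,\cdot\,]_{\rm pol}$ is the polynomial part at infinity. Thus

$$
S^*(P\sqrt w)=[Pe^{-f}]_{\rm pol}\sqrt{w_0}. \tag{4.9}
$$

The map $P\mapsto[Pe^{-f}]_{\rm pol}$ is unitriangular. So $S^*$ maps the range of $K^1$ onto that of $K^0$, and $S$ maps the range of $\Pi$ onto that of $1-K^1$. Hence $WW^*=1-K^1$ and $S\Pi S^*=W(1+T)W^*$, which is (4.8).

In particular $\widetilde K$ is Hilbert–Schmidt, so it is determined by its kernel off the diagonal. By (4.2) and (4.5), on $J\times J$ this kernel has the form (2.4), with $v$ replaced by $e^{i\theta}\psi_+-e^{-i\theta}\psi_-=\Xi_+(e^{-i\theta},e^{i\theta})^T$.

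To prove (4.7), first replace $\vartheta$ by a smooth function supported in the interior of $J$, and define $f,w,S,T$ and $b=e^{2i\theta_0}(e^{2i\vartheta}-1)$ from it. Then

$$
S^*S-1=w_0^{1/2}(H_q+H_q^*)w_0^{1/2},\qquad q=(e^{2i\vartheta}-1)/w_0,
$$

is of trace class. Jacobi's theorem on complementary minors gives

$$
\det(1+T)=\det(S^*S)\ \det\big(K^0(S^*S)^{-1}K^0\big|_{{\rm ran}\,K^0}\big).
$$

The last factor is the Gram determinant of the images under $(S^*)^{-1}$ of an orthonormal basis. By (4.9) it is the ratio of the partition functions of $w$ and $w_0$.

Now let $S_t$ and $w_t$ correspond to $t\vartheta$. Then $S_{t+\varepsilon}=S'S_t$, where $S'$ is built from $w_t$ and $\varepsilon\vartheta$. Using ${\rm tr}(w_tH_q)=\int_0^\infty\xi\,\hat w_t(\xi)\hat q(-\xi)d\xi$, we get

$$
\frac d{dt}\log\det(S_t^*S_t)=2\,{\rm Re}\,{\rm tr}\big(w_tH_{2i\vartheta/w_t}\big)=\frac1\pi\int\vartheta\,\frac{w_t'}{w_t}.
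$$

Since $\log w_t$ is affine in $t$, this integrates to $\log\det(S^*S)=-\frac1{2\pi}\int\vartheta'\log(ww_0)$.

A smooth $b$ is represented by $2i\bar\partial$ of an almost analytic extension. This density is $O({\rm Im}\,z)$, so (4.4) converges in trace norm. By (4.1), ${\rm tr}\,\Phi^*(r_z\otimes r_z)\Phi=-4\pi^2\Lambda(z)$. Hence ${\rm tr}\,T=2{\rm Re}\int b\Lambda$, and the logarithm of the ratio of partition functions is

$$
\frac1{2\pi}\int\vartheta'\log(ww_0)+2\,{\rm Re}\int b\Lambda+\log{\det}_2(1+T).
$$

At fixed $N$, both sides are continuous under $C^1$ convergence of $\vartheta$: the function $f$ converges uniformly, and $T$ converges in Hilbert–Schmidt norm by (4.3). The identity therefore holds for the original $\vartheta$. Its first term is then $-N^2\int(\rho-\rho_0){\rm Re}(g+g_0)=-N^2(I[V]-I[V_0])$. ∎

## 5. Quasi-classics

### 5.1. Removing the branch points

Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $\chi(s)=\chi_0(N\delta(s)/L)$ on $[0,1]$, and zero elsewhere. Decompose

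$$
b=b_1-b_0+b_e,\qquad b_1=\chi(F)e^{2\pi iNF},\qquad b_0=\chi(F_0)e^{2\pi iNF_0}.
$$

In the variable $t=N^{2/3}(x-a_k)$, the functions $N(F-F(a_k))$ and $N(F_0-F(a_k))$ have the same limit in $C^1_{\rm loc}$, because the constants $\mu_k$ agree. For bounded $L$, the part of $b_e$ near $a_k$ therefore tends to zero in $C^1$ as a function of $t$. It has bounded support and vanishes at $t=0$. By scale invariance and (4.3),

$$
\|H_{b_e}\|_2\to0,\qquad \int|b_e|\,\frac{dx}{d_0}\to0. \tag{5.1}
$$

By a diagonal argument, (5.1) holds uniformly for $1\le L\le L_N^*$, for some $L_N^*\to\infty$ with $L_N^*=o(N)$.

### 5.2. Extension to the half plane

Put $u=e^{-m}-1$. Assumption (A) gives

$$
X'\asymp\delta^{-1/3},\qquad d_0(X)\asymp\delta^{2/3},\qquad X'=(1+u)e^{\varrho}\ \text{ with }\ |\varrho'|\le C/\delta, \tag{5.2}
$$

since $\varrho$ equals $-\log|y(X)|$ plus an affine function on each interval. Errors will be measured against

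$$
\Sigma_N=1+N\int\min\Big(\frac{\xi^2}{N^2},\frac N{|\xi|}\Big)|\hat u(\xi)|^2d\xi .
$$

Let $\zeta=s+i\tau$ and

$$
\Omega=\{\zeta:\ 0<s<1,\ \ \delta(s)\ge2L/N,\ \ 0\le\tau\le\delta(s)/2\}.
$$

Take a smooth even $\varphi\ge0$ supported in $[-1,1]$, with integral one. Extend $X$ to a $C^1$ function on $\Omega$ by

$$
\widetilde X(\zeta)=\int X(s+\tau t)(\varphi-i\varphi')(t)\,dt=\int\big(X+i\tau X'\big)(s+\tau t)\,\varphi(t)\,dt .
$$

By (5.2),

$$
{\rm Re}\,\widetilde X\in J,\qquad {\rm Im}\,\widetilde X\asymp\tau X'(s),\qquad|\widetilde X-X(s)|\le C\,{\rm Im}\,\widetilde X,\qquad d(\widetilde X)\asymp\delta^{2/3}. \tag{5.3}
$$

The failure of analyticity is

$$
(\partial_\tau-i\partial_s)\widetilde X=\int X'(s+\tau t)\beta(t)dt,\qquad\beta=(t-i)(\varphi-i\varphi'),\qquad\int\beta=0 .
$$

The cutoff $\tilde\chi=\chi(s)(1-\chi_0(6\tau/\delta))$ is supported in $\Omega$ and has gradient $O(1/\delta)$. Apply Stokes' formula to $\tilde\chi\,e^{2\pi iN\zeta}G(\widetilde X)\,d\widetilde X$, noting that $G(\widetilde X)d\widetilde X$ is exact. It shows that $b_1$ is represented by the image $\nu$ under $\widetilde X$ of the measure

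$$
d\big(\tilde\chi e^{2\pi iN\zeta}\big)\wedge d\widetilde X=:X'(s)\,n(\zeta)\,ds\,d\tau .
$$

The last relation in (5.2) gives

$$
n=\tilde\chi\,e^{m(s)}n[u]+O\Big(\mathbf 1_\Omega\,e^{-2\pi N\tau}\,\frac{1+N\tau}\delta\Big),\qquad 
n[u]=2\pi iNe^{2\pi iN\zeta}\int u(s+\tau t)\beta(t)dt. \tag{5.4}
$$

Here $n[u]$ is defined on the whole half plane $\tau>0$.

Since $u$ is bounded and uniformly continuous, $|n[u]|\le\varepsilon_NNe^{-\pi N\tau}$ with $\varepsilon_N\to0$. We decrease $L_N^*$ so that $L_N^*\varepsilon_N^2\to0$. For fixed $\tau$, the function $(1-\tilde\chi)n[u]$ is supported on a set of length $O(L/N+\tau)$. Therefore

$$
|n|\le C(\varepsilon_N+L^{-1})Ne^{-\pi N\tau},\qquad \|n-e^mn[u]\|^2\le C(L\varepsilon_N^2+L^{-1})\to0. \tag{5.5}
$$

Put $\|n\|_*=\|e^{\pi N\tau}n\|$. Plancherel's theorem with $|\hat\beta(x)|\le C\min(|x|,|x|^{-1})$ gives the first of the following bounds. The second follows from it by Cauchy–Schwarz on $\Omega$:

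$$
\|n[u]\|_*^2+\|n\|_*^2\le C\Sigma_N,\qquad 
\int\frac{d|\nu|}{d}\le C\iint\frac{|n|}\delta\le C\Big(\frac{\Sigma_N}L\Big)^{1/2}. \tag{5.6}
$$

### 5.3. The Hankel operator in the bulk

On the $\zeta$ half plane define

$$
\mathcal Q(n)=-\frac1{4\pi^2}\iint\frac{n(\zeta)\overline{n(\zeta')}}{(\zeta-\bar\zeta')^2}\,d^2\zeta\,d^2\zeta'=\frac1{4\pi}\|\mathcal B\bar n\|^2,
$$

where $\mathcal B$ is the Bergman projection. The positive kernel $|\zeta-\bar\zeta'|^{-2}$ is bounded on $L^2$, by Young's inequality in $s$ and Hilbert's inequality in $\tau$.

We need a refinement. Let $k_N(\zeta,\zeta')$ be uniformly bounded, and suppose that for each fixed $R$ it tends to zero uniformly on $|\zeta-\bar\zeta'|\le R/N$. Then

$$
\Big\|\int\frac{|k_N(\cdot,\zeta')\,n(\zeta')|}{|\cdot-\bar\zeta'|^2}\,d^2\zeta'\Big\|=o(\|n\|_*). \tag{5.7}
$$

Indeed, the region $|\zeta-\bar\zeta'|\le R/N$ contributes $o(\|n\|)$. Elsewhere the kernel is at most $C/((s-s')^2+(\tau+R/N)^2)$. By Young's inequality this part has norm in $s$ at most $CN^{-1/2}\|n\|_*/(\tau+R/N)$. Its full norm is thus at most $CR^{-1/2}\|n\|_*$, and $R$ is arbitrary.

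***Statement 6.*** *Let $\mathsf H=H_{b_1}+H_{b_1}^*$. Then*

$$
\|\mathsf H\|\to0,\qquad \tfrac12\|\mathsf H\|_2^2=\mathcal Q(e^mn[u])+o(\Sigma_N)=O(\Sigma_N),\qquad \int b_1\Lambda=o(\Sigma_N^{1/2}).
$$

*If bounded operators $B=B_N$ satisfy $\|Br_z\|^2+\|Br_{\bar z}\|^2\le C/d(z)$ for all non-real $z\in\widetilde X(\Omega)$, then $\|B\mathsf H\|_2^2=o(\Sigma_N)$.*

*Proof.* If $\widetilde X(\zeta)$ lies in the square over an interval $\Delta$, then by (5.3) $X(s)$ lies in a fixed dilate of $\Delta$. By (5.5) the $|\nu|$-measure of the square is at most $C(\varepsilon_N+L^{-1})|\Delta|$. Carleson's embedding theorem [20] and Cauchy–Schwarz give $\|H_{b_1}\|\le C(\varepsilon_N+L^{-1})$. The bound on $\int b_1\Lambda=\int\Lambda\,d\nu$ follows from Statement 4 and (5.6).

Next we claim that on $\Omega\times\Omega$

$$
\frac{X'(s)X'(s')}{\big(\widetilde X(\zeta)-\overline{\widetilde X(\zeta')}\big)^2}=\frac{1+k_N}{(\zeta-\bar\zeta')^2}+O\Big(\frac1{\delta\delta'}\Big), \tag{5.8}
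$$

with $k_N$ as in (5.7). Here $\delta=\delta(s)$ and $\delta'=\delta(s')$. By (5.3), the difference in the left denominator has modulus comparable to $|X(s)-X(s')|+\tau X'(s)+\tau'X'(s')$. There are two cases.

- If $|s-s'|>\frac12\max(\delta,\delta')$, this modulus is at least $c(\delta\delta')^{1/3}$. Both fractions are then $O(1/\delta\delta')$, and we take $k_N=0$.
- Otherwise it is comparable to $X'(s)|\zeta-\bar\zeta'|$, and $X'(s)\asymp X'(s')$. Then (5.8) holds with bounded $k_N$ and no remainder. On an interval of length $O(R/N)$ around $s$, $X'$ varies by a factor $1+o(1)$, by (5.2) and $L\to\infty$. So $k_N\to0$ uniformly for $|\zeta-\bar\zeta'|\le R/N$.

Insert (5.8) in (4.4). By (5.6) and (5.7),

$$
\iint\frac{d|\nu|(z)\,d|\nu|(z')}{|z-\bar z'|^2}\le C\Sigma_N,\qquad\|H_{b_1}\|_2^2=\mathcal Q(n)+o(\Sigma_N).
$$

By (5.5) we may replace $n$ by $e^mn[u]$. Finally, (4.4), Cauchy–Schwarz and (5.6) give

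$$
\|B\mathsf H\|_2^2\le C\iint\frac{d|\nu|(z)\,d|\nu|(z')}{\sqrt{dd'}\,|z-\bar z'|}\le C\,\Sigma_N^{1/2}\int\frac{d|\nu|}d\le\frac{C\,\Sigma_N}{\sqrt L}.\qquad∎
$$

The same argument applies to $b_0$. There we may take $u=0$ in (5.2), since $|(\log X_0')'|\le C/\delta$. Thus

$$
\|H_{b_0}\|_2\to0,\qquad\int b_0\Lambda\to0. \tag{5.9}
$$

### 5.4. The free energy and the spectral kernel

***Statement 7.*** *Both $\mathcal D_N$ and $\mathcal E_N$ equal $\mathcal Q(e^mn[u])+o(\Sigma_N)$.*

*Proof.* By (4.6), (5.1) and (5.9), $\|T-\Phi^*\mathsf H\Phi\|_2\to0$. In particular $\|T\|\to0$. Statement 4 allows us to take $B=\Phi\Phi^*-1$ in Statement 6. Since $\|\Phi^*\mathsf H\Phi\|_2^2={\rm tr}(\mathsf H+B\mathsf H)^2$, we obtain

$$
\tfrac12\|T\|_2^2=\mathcal Q(e^mn[u])+o(\Sigma_N). \tag{5.10}
$$

*A. Free energy.* We have $\log\det_2(1+T)=-\frac12\|T\|_2^2(1+O(\|T\|))$. Also $\int b\Lambda=o(\Sigma_N^{1/2})$, by (5.1), (5.9) and Statements 4 and 6. The claim for $\mathcal D_N$ now follows from (4.7), Statement 3, and (2.3) applied to $V_0$.

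*B. Spectral kernel.* We first compare $\widetilde K$ with $K_N^{\rm CFT}$ on $J_N\times J_N$. Their difference is at most a constant times

$$
\frac{|\Xi_+^{-1}(x')\Xi_+(x)-\Psi_+^{-1}(x')\Psi_+(x)|}{|x-x'|}\le\frac{C\kappa(x,x')}{|x-x'|+d+d'}\cdot\frac{d^{-3/2}+d'^{-3/2}}N .
$$

For $|x-x'|\ge cd'$ this inequality follows from (3.2) and (3.3). For smaller distances it follows from the maximum principle, since the matrix in the numerator continues analytically in $x$ and vanishes at $x=x'$. By (3.4), the integral of the square is at most $C\int_{J_N}N^{-2}d^{-4}dx=O(L^{-2})$.

By Statement 3 and (4.8), it remains to show that restricting $WTW^*$ to $J_N\times J_N$ changes it by $o(\Sigma_N^{1/2})$ in Hilbert–Schmidt norm. Take $B=\mathbf 1_{\mathbb R\setminus J_N}S\Phi^*$. We have $|S\Phi^*r_z(x)|\le C\kappa(x,z)/|x-z|$ for all real $x$. On $J$ this follows from (4.5), (4.1) and (3.2). Outside $J$ we use $Sh=h$ and the fact that $\sqrt{w_0}\,Y_1$ is the first column of $\Xi$ times a factor of modulus $e^{-NU_0/2}\le1$.

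Points $z\in\widetilde X(\Omega)$ lie at distance at least $c\,d(z)$ from $\mathbb R\setminus J_N$. So (3.4) shows that $B$ satisfies the hypothesis of Statement 6. Since $\|S\Pi\|^2\le1+\|T\|$, it follows that

$$
\|\mathbf 1_{\mathbb R\setminus J_N}WTW^*\|_2\le C\|\mathbf 1_{\mathbb R\setminus J_N}ST\|_2=o(\Sigma_N^{1/2}).
$$

The operator $WTW^*$ is self-adjoint and has Hilbert–Schmidt norm $\|T\|_2$. Hence $\mathcal E_N=\frac12\|T\|_2^2+o(\Sigma_N)$. ∎

## 6. The quadratic variation

We now complete the proof of Statement 1. Writing the kernel of $\mathcal Q$ as a Fourier integral, we have

$$
\mathcal Q(n)=\int_0^\infty\eta\,\Big|\iint n\,e^{2\pi i\eta\zeta}\,ds\,d\tau\Big|^2d\eta .
$$

For $n=n[u]$ and $\xi=N+\eta$, the inner integral equals

$$
\frac{iN\hat u(-\xi)}{\xi}\int\frac{\beta(t)\,dt}{1+it}=\frac N\xi\,\hat u(-\xi).
$$

Therefore $\mathcal Q(n[u])=\mathcal A_N[u]$. In the same way $\mathcal Q(n[m])=\mathcal A_N[m]$.

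### 6.1. Sufficiency in (a)

Suppose $\omega(h)=O(h^\alpha)$. The increments of $u$ and $m$ are comparable, so

$$
\int_\lambda^\infty\big(|\hat u|^2+|\hat m|^2\big)d\xi\le C\lambda\int_0^{1/\lambda}\omega(h)\,dh\le C\lambda^{-\alpha}. \tag{6.1}
$$

It follows that $\Sigma_N=O(N^{1-\alpha})$.

With $\Delta m=m(s+\tau t)-m(s)$, and likewise for $u$, we have $e^{m(s)}\Delta u=-\Delta m+O(|\Delta m|^2)$. Uniform continuity of $m$ gives

$$
|e^mn[u]+n[m]|\le o(N)\,e^{-\pi N\tau}\int_{-1}^1|\Delta m|\,dt .
$$

The squared norm of the right side is $o(N^{1-\alpha})$. By Statement 7, $\mathcal D_N$ and $\mathcal E_N$ both equal $\mathcal A_N[m]+o(N^{1-\alpha})$, and they are $O(N^{1-\alpha})$.

### 6.2. Necessity in (a)

Apply (5.7) with $k_N=e^{m(s)}-e^{m(s')}$ to the commutator of $\mathcal B$ with $e^m$. This gives

$$
\mathcal Q(e^mn[u])^{1/2}\ge e^{\min m}\mathcal A_N[u]^{1/2}-o(\Sigma_N^{1/2}).
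$$

If either $\mathcal D_N$ or $\mathcal E_N$ is $O(N^{1-\alpha})$, Statement 7 yields $\mathcal A_N[u]\le CN^{1-\alpha}+o(\Sigma_N)$.

Let $e_j=\int_{2^j}^{2^{j+1}}|\hat u|^2$ for $j\ge0$. For $N=2^{j-1}$ we have $\mathcal A_N[u]\ge cNe_j$. Hence for every $\varepsilon>0$ and all $j$,

$$
e_j\le C_\varepsilon2^{-\alpha j}+\varepsilon\sum_{i\ge0}\min(4^{i-j},2^{j-i})\,e_i .
$$

The matrix on the right is bounded both on bounded sequences and on sequences that are $O(2^{-\alpha j})$. The sequence $e_j$ is bounded, so for small $\varepsilon$ iteration gives $e_j=O(2^{-\alpha j})$. Consequently

$$
\omega(h)\le C\int\min(1,h^2\xi^2)|\hat u|^2d\xi=O(h^\alpha).
$$

### 6.3. The coefficient

By (a), each of the three relations in (b) implies (6.1), and also that $\mathcal D_N$ and $\mathcal E_N$ equal $\mathcal A_N[m]+o(N^{1-\alpha})$. It remains to compare $\omega$ with $\mathcal A_N[m]$. Since $\mathcal A_\lambda/\lambda^2$ is monotone, the integer $N$ may be replaced by a real parameter $\lambda$.

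Consider the measures $d\sigma_\lambda=\lambda^{1+\alpha}|\hat m(\lambda x)|^2dx$ on $(0,\infty)$. They satisfy $\sigma_\lambda[x,\infty)\le Cx^{-\alpha}$, and for $t>0$

$$
\lambda^\alpha\omega(t/\lambda)=4\int(1-\cos2\pi tx)\,d\sigma_\lambda,\qquad 
\lambda^{\alpha-1}\mathcal A_{t\lambda}[m]=t^2\int_t^\infty\frac{x-t}{x^2}\,d\sigma_\lambda .
$$

The tail bound makes the family vaguely precompact and allows passage to the limit in both integrals. Either transform, as a function of $t$, determines the limiting measure. For the first this is the uniqueness of the Lévy–Khintchine representation. For the second, divide by $t^2$ and differentiate twice.

Thus $h^{-\alpha}\omega(h)$ converges if and only if $\sigma_\lambda\to a\,x^{-1-\alpha}dx$ for some $a\ge0$, and the same is true of $\lambda^{\alpha-1}\mathcal A_\lambda[m]$. The two limits are

$$
Q=\frac{a\,(2\pi)^{1+\alpha}}{\Gamma(1+\alpha)\sin(\pi\alpha/2)}\qquad\text{and}\qquad\frac a{(1+\alpha)(2+\alpha)}=c_\alpha Q. \tag{6.2}
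$$

This proves Statement 1. ∎

## 7. Examples

*A. Densities without correction.* Suppose that $M$ has finite $q$-variation for some $1\le q<2$. Then so does $m$, and by uniform continuity

$$
\omega(h)=\int_0^h\sum_j|m(s+jh+h)-m(s+jh)|^2ds=o(h).
$$

So (2.2) and (2.4) hold, with any number of cuts, if $M$ is continuous of bounded variation or Hölder continuous with exponent greater than $\frac12$.

*B. Prescribing $m$.* Every continuous $m$ on $[0,1]$ vanishing at the ends occurs for some one-cut potential. Let $F_{sc}$ be the semicircle distribution function on $[-1,1]$, and define $X$ by

$$
F_{sc}(X(s))=\int_0^se^{-m}\Big/\int_0^1e^{-m}.
$$

Then $M(X(s))$ is proportional to $e^{m(s)}$. Define $V$ by (2.1), with any continuous $U$ of quadratic growth satisfying (B).

*C. An explicit correction.* The Hardy–Littlewood series

$$
m(s)=\gamma\,{\rm Re}\sum_{n\ge1}\frac{e^{in\log n}}{n^{(1+\alpha)/2}}\big(e^{2\pi ins}-1\big),\qquad 0\le s\le1,
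$$

is Hölder continuous with exponent $\alpha/2$ [21], and so is the corresponding $M$. Parseval's formula gives $\omega(h)=\gamma^2\sum(1-\cos2\pi nh)n^{-1-\alpha}+o(h)$, so $a=\gamma^2/4$ in (6.2). Hence

$$
\log\frac{\mathcal Z_N}{\mathcal Z_N^{\rm CFT}}=-\frac{\gamma^2+o(1)}{4(1+\alpha)(2+\alpha)}\,N^{1-\alpha}.
$$

For $\alpha=1$ the ratio tends to $e^{-\gamma^2/24}$. The Hölder exponent $\frac12$ in example A is therefore sharp. In the interior of the cuts it corresponds to $V\in C^{3/2}$.

*D. No constant term.* Take $m=\sum_jn_j^{-1/2}\sin2\pi n_js$ on $[0,1]$, with integers satisfying $n_{j+1}/n_j\to\infty$. Then $\omega(h)=2\sum_jn_j^{-1}\sin^2\pi n_jh+o(h)=O(h)$. The ratio $\omega(h)/h$ stays away from zero along $h=1/(2n_j)$ and tends to zero along $h=(n_jn_{j+1})^{-1/2}$. So $\mathcal D_N$ is bounded but has no limit, although there is only one cut.

## 8. Concluding remarks

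The quantity $\mathcal A_N$ has a simple interpretation. A free boson responds to a mode of frequency $\xi$ with weight $|\xi|$, whereas $N$ fermions respond with the form factor $\min(|\xi|,N)$. This saturation is familiar from the strong Szegő theorem for $N$-dependent symbols [22]. The difference of the two weights is the factor $\xi-N$ in $\mathcal A_N$. Statement 1 shows that this quadratic expression gives the exact leading correction for perturbations of any size, provided it is written in terms of $\log M$ and the unfolded coordinate $s$. Its coefficient does not depend on the Riemann surface.

The proof also shows that $K_N-K_N^{\rm CFT}$ tends to zero in operator norm on $L^2(J_N)$ for every continuous $M$, because $\|T\|\to0$. The correction is thus a sum of many individually small contributions.

We have not treated densities with jumps or interior zeros, matrix chains, or the orthogonal and symplectic ensembles.

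## References

[1] I. K. Kostov, *Conformal field theory techniques in random matrix models*, hep-th/9907060.

[2] E. Brézin and A. Zee, Nucl. Phys. B 402 (1993) 613.

[3] P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides and X. Zhou, Comm. Pure Appl. Math. 52 (1999) 1335.

[4] T. Kriecherbauer, K. Schubert, K. Schüler and M. Venker, arXiv:1401.6772.

[5] K. McLaughlin and P. Miller, arXiv:0805.1980.

[6] L. Pastur and M. Shcherbina, J. Stat. Phys. 86 (1997) 109; E. Levin and D. Lubinsky, Adv. Math. 219 (2008) 743.

[7] V. Totik, *Weighted approximation with varying weight*, Lecture Notes in Math. 1569 (1994); S. Denisov and M. Yattselev, arXiv:2608.05236.

[8] J. Ambjørn, L. Chekhov, C. Kristjansen and Yu. Makeenko, Nucl. Phys. B 404 (1993) 127.

[9] G. Bonnet, F. David and B. Eynard, J. Phys. A 33 (2000) 6739.

[10] B. Eynard, JHEP 11 (2004) 031; I. Kostov and N. Orantin, JHEP 11 (2010) 056.

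[11] N. Ercolani and K. McLaughlin, Int. Math. Res. Not. (2003) 755; M. Shcherbina, arXiv:1205.7062; G. Borot and A. Guionnet, arXiv:1303.1045; T. Claeys, T. Grava and K. McLaughlin, Comm. Math. Phys. 339 (2015) 513.

[12] C. Charlier, B. Fahs, C. Webb and M. D. Wong, arXiv:2111.08395.

[13] D. Dai, J.-H. Du and C. Lu, arXiv:2609.26412.

[14] K. Johansson and T. Wolfs, arXiv:2609.20675.

[15] J. Geronimo and K. Case, J. Math. Phys. 20 (1979) 299; A. Borodin and A. Okounkov, math/9907165.

[16] E. Basor and H. Widom, math/9909010; A. Böttcher and H. Widom, math/0604009; see also J. Breuer and M. Duits, arXiv:1411.5205.

[17] A. Beurling and L. Ahlfors, Acta Math. 96 (1956) 125.

[18] N. Berestycki, C. Webb and M. D. Wong, Probab. Theory Related Fields 172 (2018) 103.

[19] F. Russo and P. Vallois, Stochastic Process. Appl. 59 (1995) 81.

[20] J. Garnett, *Bounded analytic functions*, Academic Press, 1981, Chapters II and VI.

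[21] A. Zygmund, *Trigonometric series*, Vol. I, Cambridge University Press, Chapter V, §4.

[22] M. Duits and K. Johansson, math-ph/0607017.
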